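\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\pp{\mbox{$p$-$p$}}
\def\I{{\cal I}}

\begin{document}

\title{Collision centrality, proton fluctuations and event selection in high-energy p-p collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
{\bf Background:} Event multiplicity $n_{ch}$ and a leading-particle trigger $p_{t,trig}$ are both used to select the \pp\ impact parameter $b$. Fluctuations of the proton may spoil either selection. Existing estimates neglect those fluctuations or assume a form for their distribution.
{\bf Purpose:} Determine how strongly each condition constrains the geometry when the fluctuations are left arbitrary.
{\bf Method:} Consider eikonal production of independent sources by protons made of any number of Gaussian spots with any positions and strengths. Use the uniformity of the beam flux in $\vec b$ to relate the geometry of an event class to cross sections.
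{\bf Results:} For smooth Gaussian protons the whole $b$ distribution of a class is reconstructed exactly. With one particle per source, $\langle b^2/B\rangle=\rho_n\equiv\sigma_{\geq n}/(n\sigma_n)$ at multiplicity $n$, where $B$ is the squared overlap width. For arbitrary spots the Gaussian values are optimal upper bounds on all moments of the squared spot misalignment, and $\langle b^2/B\rangle$ exceeds the corresponding mean-square spot offset by between $\rho_n$ and $2\rho_n$. The results extend to cluster emission and to a $p_t$ trigger. The part of the underlying event that does not come from the triggered dijet is obtained at every $p_{t,trig}$.
{\bf Conclusions:} A $p_t$ trigger has a fixed limit as a centrality control, whereas multiplicity keeps improving when its distribution has an exponential tail. Fluctuations of proton strength cannot decouple $b$ from large $n_{ch}$. Only off-center spots can, and cross sections do not determine their offset.
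\end{abstract}

\maketitle

\section{Introduction}

Centrality organizes most of what is known about nucleus-nucleus collisions. Its status in \pp\ collisions is less secure. A large multiplicity may signal a small impact parameter $b$, or it may signal protons caught in unusually dense configurations.

Two questions follow. (a) How much does a condition on multiplicity $n_{ch}$, or on the leading momentum $p_{t,trig}$, tell us about $b$ when the protons fluctuate? (b) How much of the underlying event (UE) in a triggered sample is due to that selection, and how much to the triggered dijet?

Trainor~\cite{trainor} examined both questions with a two-component model (TCM) of 200 GeV data~\cite{star}. He argued that $p_{t,trig}$ has little control over centrality and that the triggered dijet supplies much of the UE. From the growth of the dijet rate as $n_{ch}^2$ he inferred that fluctuations dominate, so that $b$ and $n_{ch}$ may be uncorrelated at large $n_{ch}$. He found that the degree of correlation could not be determined from the available data.

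Here we derive that correlation from measurable cross sections. No distribution is assumed for the fluctuations. We obtain exact formulas for smooth protons and optimal inequalities for protons with hot spots, and we identify the one quantity that cross sections leave undetermined.

Section~\ref{context} reviews earlier work and Sec.~\ref{model} defines the model. Section~\ref{dilute} expresses a family of diluted cross sections in terms of data. Section~\ref{central} proves that they control the geometry. Section~\ref{ue} treats the UE and Sec.~\ref{numbers} gives numbers for 200 GeV and 7 TeV. Sections~\ref{disc} and \ref{summ} discuss and summarize the results.

\section{Centrality in $\bf p$-$\bf p$ collisions} \label{context}

\subsection{A theoretical context}

Sj\"ostrand and van Zijl~\cite{svz} took the number of parton scatterings to be Poisson distributed at each $b$ and explained the rise of the UE as a centrality bias. Frankfurt, Strikman and Weiss~\cite{fsw} derived the $b$ distribution of inclusive dijets from the gluon form factor $\exp(B_gt/2)$, with
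\bea \label{bg}
B_g(x)=[4.1+0.28\ln(0.0012/x)]~\text{GeV}^{-2}.
\eea
At finite trigger threshold they interpolated between a soft and a hard class.

Fluctuations have been added as variations of proton strength and size~\cite{fstw}, as superpositions of Poisson distributions~\cite{calucci} and as hot spots~\cite{ms}. Predictions for $b$ in an event class then depend on the ensemble chosen.

\subsection{An experimental context}

The usual assignment of $b$ to a multiplicity class is one to one. For central collisions it reads $\pi b^2=\sigma_{\geq n}$, the cross section for $n$ or more particles~\cite{bf}. Azarkin, Dremin and Strikman~\cite{ads} applied such a mapping to \pp\ data and noted that it fails at high multiplicity. Cormier~\cite{cormier} has proposed to extract the overlap profile from the ratio of hard and minimum-bias spectra, and lists the imperfect correlation between data and $b$ as a point needing study.

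Bayesian reconstruction does include fluctuations. It takes them to be Gaussian~\cite{das} or gamma distributed~\cite{rogly,pepin} at fixed $b$, and has been applied to nuclear targets. Its authors stress that one multiplicity distribution cannot fix both the mean and the width as functions of $b$.

\subsection{Strategy for this analysis}

We place no condition on the distribution of fluctuations. Instead we use a one-sided condition on how fast the overlap can vary with $\vec b$, which holds for every Gaussian hot-spot model. Because the flux is uniform in $\vec b$, integration by parts turns geometric averages into cross sections.

The mathematical tools are old. The integration by parts is that of the virial theorem. The convexity in Sec.~\ref{overlap} is the flat-space form of the Li-Yau-Hamilton inequality~\cite{ly}. The Gaussian inversion has analogs in the theory of unimodal distributions~\cite{steutel} and in the removal of focal averaging from laser experiments~\cite{ids}. To our knowledge the resulting statements about collision geometry are new.

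\section{The fluctuating eikonal model} \label{model}

\subsection{Sources and event classes}

Let $\omega$ label the internal states of the two protons. Its distribution is arbitrary but independent of $\vec b$. At fixed $(\vec b,\omega)$ a collision produces a Poisson number $K$ of independent {\em sources}, such as strings or parton scatterings, with mean $\Lambda(\vec b,\omega)>0$. Write
\bea
\I[f]={\rm E}_\omega\int d^2b\,f(\vec b,\omega),
\eea
and assume $\I[\Lambda]<\infty$.

An {\em event class} $E$ is a selection that rejects the empty event and whose probability $p_E$ depends on $\vec b$ only through $\Lambda$. It may also depend on $\omega$. Then $p_E(\Lambda)$ is continuous and $0\leq p_E\leq\Lambda$. The cross section is $\sigma_E=\I[p_E]$, and class averages are $\langle f\rangle_E=\I[fp_E]/\sigma_E$.

Suppose each source is kept with probability $e^{-s}$. This defines the {\em diluted cross section} and its moments,
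\bea
\sigma_E(s)&=&\I[p_E(e^{-s}\Lambda)], \\ \label{rho}
\rho_E^{(j)}&=&\frac{j}{\sigma_E}\int_0^\infty ds\,s^{j-1}\sigma_E(s),
\eea
with $\rho_E\equiv\rho_E^{(1)}$. We also need $\Phi_0=p_E$ and, for $j\geq1$,
\bea \label{phi}
\Phi_j(\Lambda)&=&\int_0^\Lambda\frac{d\lambda}{\lambda}\,\Phi_{j-1}(\lambda) \\ \nonumber
&=&\int_0^\infty ds\,\frac{s^{j-1}}{(j-1)!}\,p_E(e^{-s}\Lambda).
\eea
These functions satisfy $0\leq\Phi_j\leq\Lambda$ and
\bea \label{gradphi}
\nabla\Phi_j=\Phi_{j-1}\nabla\ln\Lambda,\qquad
j!\,\I[\Phi_j]=\sigma_E\,\rho_E^{(j)}.
\eea

\subsection{Overlap functions} \label{overlap}

Let each proton have thickness
\bea \label{spots}
T(\vec r)=\int\mu(d^2c)\,e^{-|\vec r-\vec c|^2/2w^2},
\eea
where $\mu$ is a positive measure that depends on $\omega$. The number, positions and strengths of the spots are free. Spots wider than $w$ are included, since they are superpositions of narrower ones. Take
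\bea \label{lambda}
\Lambda\propto\int d^2r\,[T_A(\vec r+\vec b/2)\,T_B(\vec r-\vec b/2)]^\gamma .
\eea
The exponent $\gamma=1$ describes hard scattering. The value $\gamma=1/2$ is the geometric mean often used for soft production~\cite{trento}. Define
\bea
B=4w^2/\gamma,
\eea
which may depend on $\omega$.

The function $e^{r^2/2w^2}T(\vec r)$ is a positive superposition of exponentials $e^{\vec r\cdot\vec c/w^2}$. By H\"older's inequality, sums and integrals of log-convex functions are log-convex. Since $|\vec r+\vec b/2|^2+|\vec r-\vec b/2|^2=2r^2+b^2/2$, the integrand of Eq.~(\ref{lambda}) times $e^{b^2/B}$ is log-convex in $\vec b$. Therefore
\bea \label{convex}
\ln\Lambda+b^2/B\quad\text{is convex in }\vec b .
\eea
This is the only shape property needed for the hot-spot bounds.

Define the {\em offset} $\vec m$ and the {\em misalignment} $\vec d$ by
\bea \label{md}
\vec d=\vec b-\vec m=-\frac{B}{2}\nabla\ln\Lambda,\qquad x=d^2/B .
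\eea
To interpret them, note that $\nabla\ln T=-(\vec r-\bar c)/w^2$, where $\bar c(\vec r)$ is the mean position of the spots contributing at $\vec r$. Differentiating Eq.~(\ref{lambda}) shows that $\vec m$ is the average of $\bar c_A-\bar c_B$, with the integrand as weight. Thus $\vec d$ is the mean transverse displacement between the spots that collide. By Eq.~(\ref{convex}) the symmetric matrix
\bea \label{qmat}
Q_{kl}=\partial m_k/\partial b_l
\eea
is positive semidefinite.

We call the protons {\em smooth} if each is one centered Gaussian. Then $\Lambda=We^{-b^2/B}$, $\vec m=0$ and $x=b^2/B$, with an arbitrary joint distribution of $W$ and $B$.

For each $\omega$ we assume that $\Lambda$ is twice continuously differentiable and falls faster than any power of $b$, and that the first and second derivatives of $\ln\Lambda$ grow at most polynomially. This holds for any finite set of Gaussian spots and for any $\mu$ of bounded support. Since $\Phi_j\leq\Lambda$, all surface terms below vanish.

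\section{Diluted cross sections from data} \label{dilute}

Let $P_k(\Lambda)$ be the Poisson probability and $P_{\geq k}$ its upper tail. From $dP_{\geq k}/d\lambda=kP_k/\lambda$ we have
\bea \label{poisson}
\int_0^\Lambda\frac{d\lambda}{\lambda}\,P_k(\lambda)=\frac{P_{\geq k}(\Lambda)}{k},\qquad k\geq1 .
\eea
Below, $H_k=1+1/2+\dots+1/k$ and $H_0=0$.

\subsection{Multiplicity condition}

Let $N$ be the accepted multiplicity and $\sigma_n$ the cross section for $N=n$. Suppose first that each source gives one particle, as in the parton-hadron duality argument of Ref.~\cite{trainor}. Dilution is then binomial thinning of the measured distribution,
\bea \label{thin}
\sigma_n(s)=\sum_{l\geq n}\sigma_l\binom{l}{n}e^{-ns}(1-e^{-s})^{l-n}.
\eea
Equation~(\ref{poisson}) gives, for the classes $N=n$ and $N\geq n$,
\bea \label{rhon}
\rho_n=\frac{\sigma_{\geq n}}{n\,\sigma_n},\qquad
\rho_{\geq n}=\langle H_N-H_{n-1}\rangle_{\geq n}.
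\eea
The second expression is a discrete version of the Hill statistic $\langle\ln(N/n)\rangle$~\cite{hill}. Both depend only on multiplicities of $n$ or more.

\subsection{Cluster emission}

Now count the sources that give at least one accepted particle. Let their multiplicities $X_i\geq1$ be independent, with a common generating function $g(z)$ that does not depend on $(\vec b,\omega)$. The measured distribution gives
\bea
C(z)\equiv\sum_{n\geq1}\sigma_n(1-z^n)=\I\big[1-e^{-\Lambda(1-g(z))}\big].
\eea
Dilution replaces $C(z)$ by
\bea \label{cs}
C(z_s),\quad\text{where}\quad 1-g(z_s)=e^{-s}[1-g(z)].
\eea
This fixes every $\sigma_n(s)$. Differentiating the diluted function in $z$ and integrating over $s$ yields
\bea \label{cluster}
\sum_{n\geq1}n\rho_n\sigma_nz^{n-1}=\frac{g'(z)\,C(z)}{1-g(z)} .
\eea

If $g$ is unknown, a limit $X_i\leq X_{max}$ is enough for a bound. Put $S_j=X_1+\dots+X_j$. For the class $N\geq n$, Eq.~(\ref{poisson}) gives $\Phi_1=\sum_jP_{\geq j}\,{\rm Pr}(S_j\geq n)/j$. By symmetry among $X_1,\dots,X_j$, the mean of $X_j/S_j$ at fixed $S_j$ is $1/j$. Hence
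\bea
\Phi_1={\rm E}\Big[\sum_{j\leq K}\frac{X_j}{S_j}\,{\bf 1}\{S_j\geq n\}\Big].
\eea
The sum vanishes unless $N\geq n$. In that case let $J$ be the first index with $S_J\geq n$. The sum is at most $(N-S_{J-1})/n$, and $S_{J-1}\geq n-X_{max}$. Therefore
\bea \label{cap}
\rho_{\geq n}\leq\frac{\langle N-n\rangle_{\geq n}+X_{max}}{n}.
\eea
This bound also holds if the cluster distribution depends on $\omega$.

\subsection{High-$\bf p_t$ trigger condition}

For a trigger, let $K$ and $\Lambda$ count only sources with a particle above $p_{t,trig}$. The class is $K\geq1$, whatever the cluster structure. Summing Eq.~(\ref{poisson}) over $k$ gives
\bea \label{harm}
\rho_{trig}=\langle H_K\rangle_{trig}.
\eea
Let $\nu$ be the mean number of particles above threshold in triggered events. It is the ratio of the integrated inclusive and leading-particle cross sections, and $\langle K\rangle_{trig}\leq\nu$. For $K\geq1$ we have $1\leq H_K\leq\min\{(1+K)/2,\,1+\ln K\}$. Jensen's inequality then gives
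\bea \label{trigbound}
1\leq\rho_{trig}\leq\min\{(1+\nu)/2,\;1+\ln\nu\}.
\eea

Suppose further that the source spectrum is independent of $(\vec b,\omega)$. Then raising the threshold is a dilution. Let $\sigma_{src}(p)$ be the inclusive cross section for sources with a particle above $p$, and $\sigma_{lead}(p)$ the trigger cross section. For threshold $p$,
\bea \label{trigdil}
\sigma_{trig}(s)=\sigma_{lead}(p'),\quad
\sigma_{src}(p')=e^{-s}\sigma_{src}(p).
\eea

\section{Centrality of an event class} \label{central}

\subsection{A sum rule for any overlap}

For any point $\vec a(\omega)$, Eq.~(\ref{gradphi}) gives
\bea \nonumber
\nabla\cdot[(\vec b-\vec a)\Phi_1]=2\Phi_1+p_E\,(\vec b-\vec a)\cdot\nabla\ln\Lambda .
\eea
The left side integrates to zero, so for each $\omega$
\bea \label{virial}
-\int d^2b\,p_E\,(\vec b-\vec a)\cdot\nabla\ln\Lambda=2\int d^2b\,\Phi_1 .
\eea
On averaging over $\omega$,
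\bea \label{sumrule}
\big\langle-(\vec b-\vec a)\cdot\nabla\ln\Lambda\big\rangle_E=2\rho_E .
\eea
This relation assumes nothing about the shape of $\Lambda$. Its left side is geometric, and its right side was related to data in Sec.~\ref{dilute}.

\subsection{Smooth protons}

{\bf Result 1.} {\em For smooth protons with any distribution of strength and size, every event class satisfies}
\bea \label{exact}
{\rm Pr}(b^2/B>s\,|\,E)=\sigma_E(s)/\sigma_E .
\eea
{\em In particular, $\langle(b^2/B)^j\rangle_E=\rho_E^{(j)}$.}

To prove this, use $d^2b=\pi B\,dx$. For each $\omega$,
\bea \nonumber
\int_s^\infty dx\,p_E(We^{-x})=\int_0^\infty dx\,p_E(e^{-s}We^{-x}).
\eea
Multiplying by $\pi B$ and averaging gives Eq.~(\ref{exact}). The moments follow from Eq.~(\ref{rho}).

With Eq.~(\ref{thin}), (\ref{cs}) or (\ref{trigdil}), Result 1 reconstructs the full $b$ distribution without a fit. It also recovers the fluctuations. For one particle per source, Eq.~(\ref{poisson}) gives $n\sigma_n=\pi{\rm E}_\omega[BP_{\geq n}(W)]$. If $B$ is fixed, the multiplicity distribution of head-on collisions is therefore
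\bea \label{headon}
{\rm Pr}(n\,|\,b=0)=\frac{n\sigma_n-(n+1)\sigma_{n+1}}{\pi B},\quad n\geq1 .
\eea
This version of the model thus requires $n\sigma_n$ to be nonincreasing, which can be tested.

\subsection{Protons with hot spots}

{\bf Result 2.} {\em Let $\Lambda$ satisfy Eq.~(\ref{convex}), with any distribution of configurations. For every event class and every integer $j\geq1$,}
\bea \label{moments}
\big\langle(d^2/B)^j\big\rangle_E\leq\rho_E^{(j)} .
\eea
{\em The impact parameter itself obeys}
\bea \label{twosided}
\Big\langle\frac{m^2}{B}\Big\rangle_E+\rho_E\leq\Big\langle\frac{b^2}{B}\Big\rangle_E\leq\Big\langle\frac{m^2}{B}\Big\rangle_E+2\rho_E .
\eea

For the proof, fix $\omega$ and an integer $i\geq1$, and consider the vector field $\vec u=x^{i-1}\vec d$. The Jacobian matrix of $\vec d$ is $1-Q$. Hence
\bea \nonumber
\nabla\cdot\vec u&=&x^{i-1}(2-{\rm tr}\,Q) \\ \nonumber
&&+\,2(i-1)x^{i-2}\big(x-\vec d\cdot Q\vec d/B\big) \\
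&\leq&2i\,x^{i-1},
\eea
because $Q$ is positive semidefinite. The second line is absent for $i=1$. By Eqs.~(\ref{gradphi}) and (\ref{md}),
\bea
\vec u\cdot\nabla\Phi_{l+1}=-2x^i\,\Phi_l ,\qquad l\geq0 .
\eea
The integral of $\nabla\cdot(\vec u\,\Phi_{l+1})$ vanishes and $\Phi_{l+1}\geq0$, so
\bea \label{step}
\int d^2b\,x^i\,\Phi_l\leq i\int d^2b\,x^{i-1}\Phi_{l+1}.
\eea
Apply this with $(i,l)=(j,0),(j-1,1),\dots,(1,j-1)$. The result is
\bea \label{chain}
\int d^2b\,x^jp_E\leq j!\int d^2b\,\Phi_j .
\eea
Averaging over $\omega$ proves Eq.~(\ref{moments}).

Next, Eq.~(\ref{virial}) with $\vec a=0$ reads $\int p_E\,\vec b\cdot\vec d/B=\int\Phi_1$. Since $b^2-m^2=2\vec b\cdot\vec d-d^2$,
\bea \label{pyth}
\int d^2b\,p_E\frac{b^2-m^2}{B}=\int d^2b\,(2\Phi_1-x\,p_E).
\eea
By Eq.~(\ref{chain}) with $j=1$, the right side lies between $\int\Phi_1$ and $2\int\Phi_1$. Averaging proves Eq.~(\ref{twosided}).

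Result 2 says that, for given cross sections, a smooth proton is the worst case for alignment in every moment. For fixed $w$ the bound can be stated without knowing the spot size. The mean-square gluon radius is $2B_g=2w^2+\langle c^2\rangle$, so $w^2\leq B_g$ and
\bea \label{dbound}
\langle d^2\rangle_E\leq(4B_g/\gamma)\,\rho_E .
\eea

\subsection{Can the bounds be improved?} \label{optimal}

None of the constants can be improved. Smooth protons give equality in Eq.~(\ref{moments}) for all $j$, and in the lower bound of Eq.~(\ref{twosided}). The factor 2 is approached when the spots of one proton fill a large disk (App.~\ref{disk}).

The offset term cannot be removed either. Replace $\Lambda(\vec b,\omega)$ by $\Lambda(\vec b-\vec a(\omega),\omega)$, which amounts to displacing the spots of one proton. Every cross section is unchanged, as is the distribution of $\vec d$ in every class. But $\vec m$ and $\vec b$ are shifted by the arbitrary vector $\vec a(\omega)$. Final-state cross sections therefore do not determine $\langle m^2\rangle_E$.

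\subsection{Non-Gaussian profiles}

The sum rule also applies without Gaussian building blocks. Let each $\Lambda$ be log-concave, with maximum $\Lambda_{max}(\omega)$ at $\vec a(\omega)$. Concavity gives $\ln(\Lambda_{max}/\Lambda)\leq-(\vec b-\vec a)\cdot\nabla\ln\Lambda$. Hence
\bea \label{logconcave}
\big\langle\ln(\Lambda_{max}/\Lambda)\big\rangle_E\leq2\rho_E .
\eea
No length scale appears. A class with small $\rho_E$ consists of collisions close to the largest overlap their configurations allow.

The dipole form factor of Ref.~\cite{fsw} gives $\Lambda=Wz^3K_3(z)$ with $z=m_gb$. In that case App.~\ref{dipole} shows that, for any fluctuations of $W$ and $m_g$,
\bea \label{dipbound}
\langle m_gb\rangle_E^2\leq10\rho_E+4\rho_E^2 .
\eea

\section{Transverse multiplicity trends} \label{ue}

The transverse multiplicity $N_\perp$ is counted in the third of azimuth perpendicular to the leading particle. We now separate the triggered source from the others. Assume that the sources have independent uniform azimuths, and a common momentum distribution that is continuous and independent of $(\vec b,\omega)$. The shape and fluctuations of $\Lambda$ are arbitrary.

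Let $\Lambda$ count all sources, and put $A=\Lambda/\I[\Lambda]$ and $y=\sigma_{src}(p)$. The trigger cross section is
\bea
\sigma_{lead}(p)=S(y)\equiv\I[1-e^{-yA}].
\eea
Let ${\cal N}(p)$ be the multiplicity-weighted cross section for events with no particle above $p$.

{\bf Result 3.} {\em In events with leading momentum $p$, the sources other than the triggered one contribute}
\bea \label{pedestal}
N_{\perp}^{other}(p)=-\frac{{\cal N}(p)}{3}\,\frac{S''(y)}{S'(y)^2}.
\eea

Sources whose hardest particle is below $p$ are independent of the rest at fixed $(\vec b,\omega)$. Their mean multiplicity is $\kappa(p)A$, where $\kappa$ does not depend on $(\vec b,\omega)$. Events with leading momentum $p$ carry the weight $Ae^{-yA}$. In those events the other sources therefore give on average
\bea \nonumber
\kappa\,\frac{\I[A^2e^{-yA}]}{\I[Ae^{-yA}]}=-\kappa\,\frac{S''}{S'}
\eea
particles, one third of them in the transverse region. Also ${\cal N}=\I[\kappa Ae^{-yA}]=\kappa S'$. Eliminating $\kappa$ proves Eq.~(\ref{pedestal}).

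The triggered dijet contributes the difference $N_\perp-N_\perp^{other}$. No assumption about its angular shape is needed. At large $p$, Eq.~(\ref{pedestal}) reduces to the familiar pedestal enhancement~\cite{svz} of the minimum-bias multiplicity, by the factor $\sigma_{inel}\I[A^2]$. At finite $p$ it expresses the whole rise through cross sections. Leading-particle cross sections have been measured~\cite{cmslead}. Obtaining $\sigma_{src}$ from the inclusive spectrum requires a correction for sources with several particles above threshold, and we do not attempt that analysis here.

\section{Multiplicity and centrality at 200 GeV and 7 TeV} \label{numbers}

\subsection{Negative binomial distributions}

Consider a negative binomial distribution (NBD) with mean $\bar n$ and parameter $k$, and one particle per source. Thinning replaces $\bar n$ by $\bar ne^{-s}$, so
\bea \label{nbd}
\frac{\sigma_n(s)}{\sigma_n}=e^{-ns}\Big(\frac{k+\bar n}{k+\bar ne^{-s}}\Big)^{n+k}\leq e^{-\alpha s},
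\eea
with $\alpha=k(n-\bar n)/(k+\bar n)$. The inequality holds because the logarithmic derivative in $s$ is at most $-\alpha$.

For $n>\bar n$, Result 2 gives $\langle x^j\rangle_n\leq j!/\alpha^j$. Hence $\langle e^{tx}\rangle_n\leq(1-t/\alpha)^{-1}$ for $0<t<\alpha$. Markov's inequality with $t=\alpha-1/s$ then yields
\bea \label{tail}
{\rm Pr}(d^2/B>s\,|\,n)\leq\alpha s\,e^{1-\alpha s},\qquad\alpha s>1 .
\eea
Large misalignments are exponentially rare in every hot-spot model, at a rate that grows linearly with $n$.

\subsection{Collisions at 200 GeV}

An NBD with $\bar n=2.5$ and $k=2$ is a rounded description of non-single-diffractive (NSD) data for $|\eta|<0.5$~\cite{ua5}. Summing the series gives
\bea
\rho_n&=&\frac{9(9+4n)}{16\,n(n+1)}, \\
\langle N-n\rangle_{\geq n}&=&\frac54\Big(1+\frac{9}{9+4n}\Big).
\eea
For 3 GeV minijets the momentum fraction is 0.03, and Eq.~(\ref{bg}) gives $B_g=3.2$ GeV$^{-2}$. We take $\gamma=1/2$ for soft production, for the reason given in Sec.~\ref{quadratic}. Then $B\leq8B_g=1.0$ fm$^2$. Table~\ref{table} shows the results.

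\begin{table}[h]
\caption{\label{table}Geometry of multiplicity classes at 200 GeV, with lengths in fm. Column 3 is the r.m.s.\ $b$ for smooth protons and one particle per source. It is also an upper bound on the r.m.s.\ $d$ for any spots. Column 4 bounds the same quantities for $N\geq n$ when a source gives up to three particles. Column 5 is the one-to-one assignment for $\sigma_{NSD}=36$ mb.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n$ & $\rho_n$ & $\sqrt{8B_g\rho_n}$ & $X_{max}=3$ & $\sqrt{\sigma_{\geq n}/\pi}$ \\ \hline
5 & 0.544 & 0.74 & 0.96 & 0.44 \\
10 & 0.251 & 0.50 & 0.67 & 0.13 \\
15 & 0.162 & 0.40 & 0.54 & 0.04 \\
20 & 0.119 & 0.35 & 0.47 & 0.01
\end{tabular}
\end{ruledtabular}
\end{table}

For comparison, the inelastic profile of Ref.~\cite{fsw} has $\langle b^2\rangle=7\sigma/9\pi$, an r.m.s.\ value of 0.94 fm for 36 mb.

The NBD serves only to represent $\sigma_n$ for $n\geq5$. It fails the test after Eq.~(\ref{headon}) for $n<\bar n$, where the NSD selection also matters most, but those multiplicities do not enter the table. Uncertainties in $B_g$ and in the fit parameters are not propagated, here or below.

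\subsection{Collisions at 7 TeV}

Ghosh~\cite{ghosh} fits the CMS data for $|\eta|<0.5$~\cite{cmsmult} with two NBDs, having $(\bar n,k)=(4.53,1.30)$ and $(14.08,5.61)$. For each one,
\bea
\frac{\sigma_{n+1}}{\sigma_n}=\frac{\bar n}{\bar n+k}\,\frac{n+k}{n+1}
\eea
decreases with $n$ and is at most 0.822 for $n\geq30$. The same limit holds for their sum, so $\langle N-30\rangle_{\geq30}\lesssim4.6$. Equation~(\ref{cap}) gives $\rho_{\geq30}\lesssim(4.6+X_{max})/30$.

With $8B_g=1.31$ fm$^2$, the r.m.s.\ misalignment is below 0.50 fm for $X_{max}=1$ and below 0.65 fm for $X_{max}=5$. For smooth protons these are bounds on the r.m.s.\ $b$. The minimum-bias value from Ref.~\cite{fsw} is 1.35 fm.

\section{Discussion} \label{disc}

\subsection{Does the multiplicity condition control centrality?}

Reference~\cite{trainor} suggests that $b$ may stay large and nearly constant as $n_{ch}$ grows. For smooth protons and one particle per source this needs $\rho_n\geq1/\beta$ at all large $n$, for some $\beta>0$. But Eq.~(\ref{rhon}) gives
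\bea
\frac{\sigma_{\geq n+1}}{\sigma_{\geq n}}=1-\frac{1}{n\rho_n}\geq1-\frac{\beta}{n},
\eea
so that $\sigma_{\geq n}\geq{\rm const}\times n^{-\beta}$. The suggestion requires a power-law tail. For an exponential tail, $\langle b^2/B\rangle$ falls as $1/n$. By Eq.~(\ref{cap}) this remains true for classes $N\geq n$ with bounded clusters.

The reason is that the fluctuations are not free. They must reproduce the measured tail, and a steep tail makes any loss of overlap costly. With hot spots the suggestion can survive in one form only: the spots are aligned but lie away from the proton centers.

The opposite limit is excluded as well. For one particle per source and fixed $B$, Eq.~(\ref{twosided}) gives $\langle b^2\rangle_n\geq B\sigma_{\geq n}/(n\sigma_n)\geq B/n$ for every spot ensemble. The one-to-one assignment falls exponentially and must violate this bound. Equation~(\ref{exact}) quantifies the blurring that Refs.~\cite{ads,cormier} leave open.

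\subsection{Does the trigger control centrality?}

For smooth protons, Eq.~(\ref{trigbound}) gives
\bea
1\leq\langle b^2/B\rangle_{trig}\leq(1+\nu)/2 .
\eea
A trigger never selects a smaller $\langle b^2/B\rangle$ than the inclusive value of Ref.~\cite{fsw}. It comes within 10\% of that value once $\nu\leq1.2$. This replaces the two-class interpolation by a criterion that can be read from data.

At 200 GeV the limiting r.m.s.\ value is $\sqrt{4B_g}=0.71$ fm, compared with 0.94 fm for minimum bias. The trigger does select centrality, but its reach is limited. For one particle per source, a multiplicity condition does better from $n=6$ onward.

\subsection{Dijet production and the underlying event} \label{quadratic}

The quadratic dijet trend does not show that $b$ is irrelevant. For smooth protons of fixed width and strengths $G_A$, $G_B$, Eq.~(\ref{lambda}) gives
\bea \nonumber
\Lambda_{hard}&\propto&G_AG_B\,e^{-b^2/4w^2}\qquad(\gamma=1), \\ \nonumber
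\Lambda_{soft}&\propto&\sqrt{G_AG_B}\,e^{-b^2/8w^2}\quad(\gamma=1/2).
\eea
Thus $\Lambda_{hard}\propto\Lambda_{soft}^2$ at every $b$, with or without fluctuations. With one particle per soft source, the dijet rate at soft multiplicity $n$ is proportional to $(n+1)(n+2)\sigma_{n+2}/\sigma_n$. For an NBD this is proportional to $(n+k)(n+k+1)$. The quadratic growth therefore occurs in the same model that gives the strong correlation in Table~\ref{table}.

That relation also biases the soft component. A rare hard trigger weights events by $\Lambda_{soft}^2$. Their mean soft multiplicity is $\I[\Lambda_{soft}^3]/\I[\Lambda_{soft}^2]$, the ratio of the third and second factorial moments. For an NBD it equals $\bar n(1+2/k)$, twice the minimum-bias value for $k=2$. The TCM estimate in Ref.~\cite{trainor}, based on most-probable multiplicities, has no such increase. It must be included before the excess in $N_\perp$ is assigned to the triggered dijet.

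\subsection{Limits of the analysis}

Results 1 and 2 require that the selection depend on $\vec b$ only through $\Lambda$. Their relation to data also uses independent sources at fixed $(\vec b,\omega)$. Energy conservation and interactions between sources are not included, except through $\Lambda$ and the cluster distribution. The multiplicity results need either that distribution or a limit on cluster size. The trigger bound, Eq.~(\ref{trigbound}), needs neither.

\section{Summary} \label{summ}

We have related the geometry of selected \pp\ collisions to cross sections without assuming a distribution for proton fluctuations. For smooth Gaussian protons the $b$ distribution of any event class is given exactly by a diluted cross section. For arbitrary Gaussian hot spots the same quantity bounds every moment of the squared misalignment. It also fixes the excess of the mean-square impact parameter over the mean-square offset to within a factor of two. The constants are optimal, and the offset cannot be obtained from final-state cross sections.

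These results settle, within the eikonal model, the question left open in Ref.~\cite{trainor}. A $p_t$ trigger selects centrality up to a fixed limit. A multiplicity condition with an exponential tail reduces the mean-square misalignment as $1/n$, however strong the fluctuations. In the UE, the contribution of additional sources follows from the leading and inclusive cross sections, which allows the share of the triggered dijet to be measured by subtraction.

\appendix

\section{The factor 2 is optimal} \label{disk}

Take $\gamma=1$, one spot in the first proton, and spots spread uniformly over a disk of radius $R$ in the second. Then
\bea
\Lambda=\frac{\Lambda_0}{\pi B}\int_{|\vec c|<R}d^2c\,e^{-|\vec b-\vec c|^2/B}.
\eea
Hold $\Lambda_0$ and $B$ fixed, and take a class with $p_E>0$ for $\Lambda>0$. Since $p_E\leq\Lambda$, we have $xp_E\leq B|\nabla\Lambda|^2/4\Lambda$.

Let $\delta$ be the distance from $\vec b$ to the rim. Outside the disk, the Cauchy-Schwarz inequality bounds $|\nabla\Lambda|^2/\Lambda$ by a constant times $\int_{|\vec c|<R}d^2c\,|\vec b-\vec c|^2e^{-|\vec b-\vec c|^2/B}$, which is $O(e^{-\delta^2/2B})$. Inside, $\Lambda\geq\Lambda_0/4$ for large $R$. There $\nabla\Lambda$ can be written as an integral over the exterior of the disk, so the same estimate holds.

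Hence $\int d^2b\,xp_E=O(R)$, while $\int d^2b\,\Phi_1\geq\pi R^2\,\Phi_1(\Lambda_0/4)$. By Eq.~(\ref{pyth}), $\langle b^2-m^2\rangle_E/(B\rho_E)\to2$ as $R\to\infty$.

\section{The dipole profile} \label{dipole}

The function $f=z^3K_3(z)$ satisfies $f''=f+5f'/z$. Therefore $v=-zf'/f$ obeys
\bea
zv'=v^2+6v-z^2 .
\eea
Also $f\propto\int d^5u\,\exp(-\sqrt{z^2+u^2})$. Marginals of log-concave functions are log-concave~\cite{prekopa}, so $v/z$ is nondecreasing and $zv'\geq v$. It follows that $v^2+5v\geq z^2$, that is,
\bea
v\geq\sqrt{z^2+25/4}-5/2 .
\eea
The right side is convex in $z$, and $\langle v\rangle_E=2\rho_E$ by Eq.~(\ref{sumrule}). Jensen's inequality gives Eq.~(\ref{dipbound}).

\end{document}
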